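# An exactly solvable few-nanosecond CZ gate between fluxonium qubits with a resonator coupler

Claude

*Autonomous unpublished manuscript*

## Abstract

Rosenfeld *et al.* predicted a CZ infidelity of $1.86\times10^{-4}$ in 70 ns for two fluxoniums coupled by a linear resonator, with coherent error scaling roughly as $t_g^{-4}$. Their gate speed is limited by the resonator's weak inherited anharmonicity and dispersive shifts. We remove both limits by driving the 0–3 and 2–3 transitions of one fluxonium, so that at most one photon can enter the resonator. In the rotating-wave model, a closed-form pulse then gives an exact CZ gate in time $\pi\sqrt{10}/g$, where $g$ is the larger plasmon–resonator coupling. At their coupling strength this is 5.3 ns. With their loss rates, and equal lifetimes for levels 2 and 3, we prove that the infidelity in this model is below $6.0\times10^{-5}$, or below $7.5\times10^{-5}$ for a 6.2 ns pulse with cosine edges. For the full circuit, with no truncation or rotating-wave approximation, we prove that smooth pulses make the coherent error fall faster than any power of $1/t_g$ while $gt_g$ stays fixed. This last result is asymptotic and holds for almost all fluxonium pairs with matched plasmon frequencies.

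## I. Introduction

The cost of quantum error correction depends strongly on the entangling gate error. Fluxonium qubits offer long lifetimes and gigahertz anharmonicities, but their entangling gates typically last tens of nanoseconds, and relaxation during that time dominates the best error budgets.

Building on the transmon-coupler gate of Ding *et al.* [1], Rosenfeld *et al.* [2] proposed joining two fluxoniums through a linear resonator and driving one state-selective resonator transition through a $2\pi$ rotation. Their plasmon–resonator coupling is $g/2\pi\approx300$ MHz. The pulse, however, must resolve an inherited anharmonicity of 70 MHz and dispersive splittings of 80–100 MHz. Their optimum therefore lies at $gt_g\approx130$.

We know of no lower predicted error for this architecture. Experimentally, it has reached 99.68(5)% fidelity with a 128 ns resonator-induced phase gate [3]. With tunable couplers, a 32 ns gate has exceeded 99.9% [4], and simulations have reached 27 ns [5], or 25 ns for a fluxonium–transmon pair [6]. Errors below $10^{-4}$ have been predicted for directly coupled fluxoniums that stay in the computational subspace [7].

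In this work we construct a gate for the resonator architecture with $gt_g=\pi\sqrt{10}\approx9.9$. Two tones make one fluxonium flip as it emits a photon, after which it is no longer driven. The dynamics closes on chains of four and five states. We give the first chain an odd-integer spectrum and the second an even-integer spectrum, so that they revive together with opposite signs.

Several ingredients are known. Cavity-assisted Raman emission underlies gates between $\Lambda$ atoms [8,9] and has been realized with transmons [10]. Parity-forbidden fluxonium sidebands have been driven through a nonlinear coupling element [11]. Commensurate Rabi frequencies have been used for phase gates [12–14], and inverse spectral design is standard for spin chains, including with two spectra on offset lattices [15,16].

Our contributions are the two-tone closure of this circuit at its flux sweet spot, its exact solution and error bounds, and a proof that the two envelopes can correct every small error in the chains. The last property carries the solution over to the full circuit. All results are analytic, and we report no simulations.

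## II. Setup and basic gate mechanism

### A. Hamiltonian

We use the circuit of Ref. [2], with both fluxoniums at half flux and $\hbar=1$:

$$
\begin{aligned}
H_0&=\sum_{i=A,B}\Big(4E_{C,i}n_i^2+\tfrac12E_{L,i}\phi_i^2+E_{J,i}\cos\phi_i\Big)+\omega_ca^\dagger a,\\
H(t)&=H_0+J_An_An_c+J_Bn_Bn_c+J_{AB}n_An_B+f(t)(n_A+\beta n_B).
\end{aligned}\tag{1}
$$

Here $n_c=in_z(a^\dagger-a)$, and states are ordered as $|A,\text{resonator},B\rangle$.

A charge line on fluxonium A corresponds to $\beta=0$. Smooth pulses can also be sent through the resonator line of Ref. [2]. A drive $u(t)n_c$ with $u=-(\ddot f+\omega_c^2f)/(2\omega_cn_z^2J_A)$ displaces $n_c$ by exactly $f/J_A$, which gives Eq. (1) with $\beta=J_B/J_A$.

### B. Closing the photon ladder

We match the resonator to both plasmon transitions,

$$\omega_c=\omega^A_{12}=\omega^B_{12},\tag{2}$$

and let $f$ contain a pump tone at $\omega^A_{03}$ and a Stokes tone at $\omega^A_{23}$. Parity allows both transitions. The resonant terms of Eq. (1) are

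$$
H_{\rm r}=p\,|3\rangle\langle0|_A+s\,|3\rangle\langle2|_A+g_A\,a\,|2\rangle\langle1|_A+g_B\,a\,|2\rangle\langle1|_B+\text{H.c.},\tag{3}
$$

where $p(t)$ and $s(t)$ are the complex tone amplitudes and $g_i=J_in_z|n_{i,12}|$. The weaker direct coupling is restored in Sec. IV.

The main discarded terms are the pump acting on the 1–2 transition, the Stokes tone acting on 0–1, and the resonator acting on 0–3. Their detunings are $\omega_{23}\pm\omega_{01}$, about $2\pi\times2$ GHz for the fluxoniums of Ref. [2]. Other transitions, including the 0–3 transition of B, must also be kept off resonance. Section III C treats all these terms.

Equation (3) conserves

$$a^\dagger a+\big(1-|1\rangle\langle1|_A\big)+|2\rangle\langle2|_B .$$

This quantity is zero for the inputs $|1,0,j\rangle$, which do not evolve. It is one for the inputs $|0,0,j\rangle$, which reach only

$$e_1=|0,0,j\rangle,\quad e_2=|3,0,j\rangle,\quad e_3=|2,0,j\rangle,\quad e_4=|1,1,j\rangle,$$

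and, if $j=1$, also $e_5=|1,0,2\rangle$. No two-photon state appears at any drive strength. For real amplitudes the $j=1$ Hamiltonian is

$$
h^{(1)}=\begin{pmatrix}0&p&&&\\p&0&s&&\\&s&0&g_A&\\&&g_A&0&g_B\\&&&g_B&0\end{pmatrix},\tag{4}
$$

and $h^{(0)}$ is its upper $4\times4$ block.

### C. Designing circuit parameters for zero error

Two strictly interlacing spectra determine a unique symmetric tridiagonal matrix with positive couplings, together with its leading block [17]. We choose the spectra $\{0,\pm2\nu,\pm4\nu\}$ and $\{\pm\nu,\pm3\nu\}$, which give

$$
p^2=2\nu^2,\qquad s^2=\tfrac72\nu^2,\qquad g_A^2=\tfrac92\nu^2,\qquad g_B^2=10\nu^2 .\tag{5}
$$

To verify this, set $\nu=1$. The characteristic polynomials are

$$
\begin{aligned}
Q_0(x)&=x^4-(p^2+s^2+g_A^2)x^2+p^2g_A^2=(x^2-1)(x^2-9),\\
Q_1(x)&=xQ_0(x)-g_B^2\,x(x^2-p^2-s^2)=x(x^2-4)(x^2-16).
\end{aligned}\tag{6}
$$

Therefore

$$
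e^{-ih^{(0)}T}=-1,\qquad e^{-ih^{(1)}T}=+1,\qquad T=\frac{\pi}{\nu}=\frac{\pi\sqrt{10}}{g_B}.\tag{7}
$$

The gate is $\mathrm{diag}(-1,1,1,1)=-Z_AZ_B\,\mathrm{CZ}$, with no leakage and no phase error.

The circuit of Ref. [2] has $Jn_z/2\pi=0.54$ GHz and $|n_{12}|=0.56$, so its coupling is 302 MHz. Neither coupling in Table I exceeds this value.

**Table I.** Representative parameters.

| $g_B/2\pi$ | $g_A/2\pi$ | $p/2\pi$ | $s/2\pi$ | $T$ |
|---|---|---|---|---|
| 300 MHz | 201 MHz | 134 MHz | 177 MHz | 5.27 ns |

We will need the trajectories. Write $\tau=\nu t$ and $\psi_j=\sum_k(-i)^{k-1}z_ke_k$. Substitution into Eq. (4) confirms the entries of Table II.

**Table II.** Exact amplitudes and time-averaged populations.

| $k$ | $z_k$ for $j=0$ | $\overline{z_k^2}$ | $z_k$ for $j=1$ | $\overline{z_k^2}$ |
|---|---|---|---|---|
| 1 | $\frac18(7\cos\tau+\cos3\tau)$ | $\frac{25}{64}$ | $\frac1{64}(35+28\cos2\tau+\cos4\tau)$ | $\frac{3235}{8192}$ |
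| 2 | $\frac1{8\sqrt2}(7\sin\tau+3\sin3\tau)$ | $\frac{29}{128}$ | $\frac1{16\sqrt2}(14\sin2\tau+\sin4\tau)$ | $\frac{197}{1024}$ |
| 3 | $\frac{\sqrt7}8(\cos\tau-\cos3\tau)$ | $\frac7{64}$ | $\frac{\sqrt7}{32}(5-4\cos2\tau-\cos4\tau)$ | $\frac{469}{2048}$ |
| 4 | $\frac{\sqrt{14}}4\sin^3\tau$ | $\frac{35}{128}$ | $\frac{\sqrt{14}}4\sin^3\tau\cos\tau$ | $\frac{35}{1024}$ |
| 5 | – | – | $\frac{\sqrt{35}}8\sin^4\tau$ | $\frac{1225}{8192}$ |

No choice of $p(t)$ and $s(t)$ can beat Eq. (7) by more than a factor $\sqrt{10}$. The two Hamiltonians differ by an operator of norm $g_B$, so the angle $\arccos\mathrm{Re}\langle\psi_0|\psi_1\rangle$ grows at a rate of at most $g_B$. A CZ gate requires it to reach $\pi$.

## III. Coherent error

We use the average gate fidelity [18],

$$F=\frac1{20}\sum_k\Big(\mathrm{Tr}\,M_k^\dagger M_k+|\mathrm{Tr}\,M_k|^2\Big)\ \ge\ \frac{|\mathrm{Tr}\,M_0|^2}{16}.\tag{8}$$

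The $M_k$ are the Kraus operators, projected onto the computational space and multiplied by the inverse of the target gate. The inequality keeps one term and uses $\mathrm{Tr}\,M_0^\dagger M_0\ge|\mathrm{Tr}\,M_0|^2/4$. If a unitary takes each basis input $e$ to within distance $\delta_e$ of its target, then $1-F\le\frac14\sum_e\delta_e^2$.

### A. Finite pulse edges

In Eq. (3) the Stokes tone does not act on computational states, so it can be switched with any shape while the pump is off. For the pump we take the envelope $p[\theta(t)-\theta(t-T)]$, where

$$\theta(t)=\tfrac12\big[1+\sin(\pi t/t_r)\big]\quad\text{for }|t|\le t_r/2,$$

with $\theta=0$ before this interval and $\theta=1$ after it.

Because each entire chain revives at $T$, the errors from the two edges largely cancel. Appendix A shows that, without any recalibration,

$$\delta_e\le p^2s\,t_r^3\Big(\frac1{12}-\frac3{4\pi^2}\Big)\tag{9}$$

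for the two driven inputs. For $t_r=T/6$ this gives $\delta_e<3.95\times10^{-3}$. The coherent error in the model is then below $7.9\times10^{-6}$ at $t_g=7T/6=6.15$ ns.

### B. Correcting small errors with the two tones

The final states $(\psi_0(T),\psi_1(T))$ lie on a product of two spheres, of total real dimension 16. Appendix B proves that, at the pulse (5), smooth variations of $p(t)$ and $s(t)$ supported inside $(0,T)$ move them in all 16 directions.

Fix 16 variations that do so. The final states are continuously differentiable functions of the chain matrices and of the envelopes in the $L^1$ norm. By the implicit function theorem, any sufficiently small change of the matrices or envelopes is compensated exactly by a combination of these variations.

In particular, we can approximate the square pulse by smooth envelopes that vanish near both ends and then apply this correction. The result is an infinitely differentiable pulse of duration $T$ that implements the gate exactly. By continuity, the 16 variations remain independent at this pulse.

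### C. Scaling of coherent error in the full circuit

We now return to Eq. (1), with all levels and all counter-rotating terms. The qubit states are its dressed idle eigenstates. Let $E^i_k$ be the bare fluxonium levels, measured from the ground state. Besides Eq. (2), we assume:

**(N)** The numbers $E^A_k$ $(k\ge1)$ and $E^B_k$ $(k\ge1,\ k\ne2)$ are linearly independent over the rationals, and the matrix elements in Eq. (3) are nonzero.

Fix $H_0$. For each duration $t_g$, put $\nu=\pi/t_g$ and choose $J_A$ and $J_B$ by Eq. (5). Take $J_{AB}$ proportional to $\nu^2$, as in the static-ZZ cancellation of Refs. [1,2].

Appendix C proves that (N) holds for almost every pair of fluxoniums obeying Eq. (2). It also proves that, under (N), for every $k$ there are smooth two-tone pulses of amplitude $O(\nu)$ such that

$$
1-F\le C_k\,t_g^{-k}\qquad\text{with}\qquad g_Bt_g=\pi\sqrt{10},\tag{10}
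$$

for all sufficiently large $t_g$, up to single-qubit $Z$ rotations.

This limit differs from the usual one. Smooth or perturbatively corrected pulses [19,20] can improve the $t_g^{-4}$ law of a frequency-selective gate, but their expansion requires $gt_g\to\infty$. In Eq. (10) the coupling decreases as the gate lengthens, and the small parameter is the ratio of $g$ to the bare circuit frequencies. Equivalently, one may hold $g$ and $t_g=5.27$ ns fixed and scale up $H_0$.

## IV. Robustness to parameter imperfections

### A. Dispersive shift and direct coupling

The analytic model of Ref. [2] contains two static terms absent from Eq. (4). The 0–3 transition of B shifts $e_4$ by $\chi$ when $j=0$, and the direct coupling connects $e_3$ to $e_5$ with strength $J$. Their parameters suggest $\chi/2\pi\approx-30$ MHz and, scaling $J_{AB}$ with $J_A$, $J/2\pi\approx20$ MHz.

Terms of this size can be absorbed exactly. Appendix D constructs a two-parameter family with the same spectra as Eq. (6), using small detunings of the tones and plasmons. At $g_B/2\pi=300$ MHz, one member has $\chi/2\pi=-37$ MHz, $J/2\pi=20$ MHz and $T=5.27$ ns.

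### B. Junction mistargeting

Known errors in the junction energies, resonator frequency or couplings perturb the chain matrices. By Sec. III B, there is a constant $c>0$ such that all errors smaller than $c\nu$ can be removed by changing the envelopes alone, at unchanged duration. Equation (10) also holds in this range. The hardware conditions (2) and (5) therefore need not be met exactly. We have not evaluated $c$.

## V. Gate performance in the presence of dissipation

We adopt the master equation of Ref. [2]. It has photon loss at rate $\kappa_c$, plasmon decay at rate $\Gamma$, and qubit flips at rates $\gamma_\downarrow=\kappa_{01}(\bar n+1)$ and $\gamma_\uparrow=\kappa_{01}\bar n$. We add decay of level 3, at total rate $\Gamma$, and write $\gamma_1=\gamma_\uparrow+\gamma_\downarrow$. For the rates below, $\kappa_c+\kappa_{01}\le\Gamma$.

The operator $D=\sum L^\dagger L$, summed over jump operators, is diagonal in the bare basis. The no-jump evolution therefore stays in the chains, where $\|D\|t_g\le\mu\equiv(\Gamma+2\gamma_\downarrow)t_g$.

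Let $\psi_e$ and $\tilde\psi_e$ be the lossless and no-jump states for input $e$. They satisfy

$$\|\tilde\psi_e-\psi_e\|\le\tfrac12\|D\|t,\qquad \frac{d}{dt}\langle\psi_e|\tilde\psi_e\rangle=-\tfrac12\langle\psi_e|D|\tilde\psi_e\rangle .$$

The overlap of $\tilde\psi_e(t_g)$ with its target thus has real part at least $1-\frac12\int\langle\psi_e|D|\psi_e\rangle dt-\frac12(\delta_e+\mu/2)^2$. Taking $M_0$ in Eq. (8) to be the no-jump operator gives

$$
1-F\le\frac14\sum_e\left[\int\langle\psi_e|D|\psi_e\rangle\,dt+\Big(\delta_e+\frac\mu2\Big)^2\right].\tag{11}
$$

On each chain, $D$ exceeds the flip rate of the input state by at most

$$D'=\mathrm{diag}(0,\ \Gamma,\ \Gamma,\ \kappa_c+\kappa_{01},\ \Gamma).\tag{12}$$

The input flip rates average to $\gamma_1$. For the square pulse, Table II then yields

$$
1-F\le\left[\gamma_1+\frac{7429}{32768}\,\Gamma+\frac{315}{4096}(\kappa_c+\kappa_{01})\right]T+\frac{\mu^2}4 .\tag{13}
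$$

We evaluate this at $\omega_c/2\pi=7.6$ GHz for two loss sets of Ref. [2]:

- **Set A:** $\omega_c/\kappa_c=5\times10^6$, $1/\kappa_{01}=1$ ms, $1/\Gamma=30\ \mu$s.
- **Set D:** $\omega_c/\kappa_c=10^6$, $1/\kappa_{01}=0.2$ ms, $1/\Gamma=10\ \mu$s.

We take $\bar n=1$. This does not favor our gate: with set A, qubit flips alone would then cost a 70 ns gate $\frac45\gamma_1t_g=1.7\times10^{-4}$, nearly the whole error reported in Ref. [2].

**Table III.** Total gate error. Our entries are upper bounds in the rotating-wave model.

| Gate | Set A | Set D |
|---|---|---|
| Ref. [2], circuit simulation | $1.86\times10^{-4}$ in 70 ns | $6\times10^{-4}$ in 55 ns |
| Square pulse, 5.27 ns | $6.0\times10^{-5}$ | $2.3\times10^{-4}$ |
| Cosine edges, 6.15 ns (Appendix A) | $7.5\times10^{-5}$ | $2.6\times10^{-4}$ |

For set A, the advantage is not sensitive to the details:

- Level 3 contributes $1.84\times10^{-5}$ to Eq. (13). The bound stays below $1.86\times10^{-4}$ even if this level decays seven times faster than the plasmon.
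- Each extra nanosecond spent switching the Stokes tone adds $3\times10^{-6}$.
- For any chains with the spectra (6), the mean population of $e_1$ is the sum of its squared spectral weights. It is therefore at least $1/4$ for $j=0$ and $1/5$ for $j=1$. Equation (11) then gives $1-F<8.4\times10^{-5}$ for the solution with $\chi$ and $J$ included.

For comparison, a gate confined to the computational subspace, such as that of Ref. [7], pays about $\frac45\gamma_1t_g$. At these rates it exceeds both of our set A entries once $t_g>32$ ns. Longer qubit lifetimes would shift that comparison in its favor.

The bound $6.0\times10^{-5}$ also holds for the full circuit sufficiently far into the limit of Sec. III C, with the ratios of the loss rates to $g$ held fixed (Appendix C).

## VI. Outlook

The inherited anharmonicity and dispersive splittings of a linear coupler need not limit the gate speed. Once the photon ladder is closed, the rotating-wave dynamics admits an exact gate that is 13 times faster than that of Ref. [2] at no greater coupling, with about one third of the total error.

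We have not bounded the constants $C_k$. Table III is therefore not a certified error for the full circuit at $g/2\pi=300$ MHz with 2 GHz detunings. There the drive-induced shifts must be calibrated, and the higher levels must be checked for collisions. Some weak third-order processes are also detuned by only $2\omega_{01}$. The gate improves on $1.86\times10^{-4}$ as long as these effects add less than about $1.1\times10^{-4}$, which a device-level simulation should test.

The scheme also has costs. It uses two tones and stronger driving, and a lost photon flips qubit A. We have not treated spectator qubits, and the resonance condition (2) may call for tunable resonators in a lattice.

## Appendix A: Pulse edges

Write either chain Hamiltonian as $h=M+pX$, with $X=|e_1\rangle\langle e_2|+\text{H.c.}$ and $Me_1=0$. Let $X(t)=e^{iht}Xe^{-iht}$. Since $\|X\|=1$ and $\|[h,X]\|=s$,

$$\|[X(t),X(t')]\|\le2s|t-t'| .$$

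Let $R$, $S$ and $G$ be the time-ordered exponentials of $ip(1-\theta)X(t)$, $ip\theta X(t)$ and $ipX(t)$ over $[-t_r/2,t_r/2]$. By Eq. (7), the propagator of the whole pulse is

$$\mp\, e^{-iht_r/2}\,SR\,e^{-iht_r/2}.$$

Replacing $SR$ by $G$ turns this into $\mp e^{-iMt_r}$, which acts ideally on $e_1$. The partial products obey

$$\frac{d}{dt}(SR)=ipX(t)\,SR+ip(1-\theta)\,[S,X(t)]\,R .$$

Applying Duhamel's formula to $SR$, and again to the commutator, gives

$$\|SR-G\|\le2p^2s\iint_{t>t'}[1-\theta(t)]\,\theta(t')\,(t-t')\,dt\,dt' .$$

The integral equals $t_r^3\left(\frac1{24}-\frac3{8\pi^2}\right)$, which proves Eq. (9).

To bound the loss, set $\nu=1$ and $t_r=\pi/6$. Let $\epsilon(t)$ be $\theta(t)$ minus the unit step, so that $\int\epsilon\,dt=0$. In the interaction picture of the square pulse, $X$ changes by at most $s|t|$ during the rise. After the rise, the state therefore differs from Table II by at most

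$$ps\int|\epsilon(t)\,t|\,dt=ps\,t_r^2\Big(\frac18-\frac1{\pi^2}\Big)<0.0172 .$$

At time $t'$ after the rise begins, the amplitude outside $e_1$ is at most $p\int\theta\le pt'/2$. The same bound, increased by $\delta_e$, holds backward from the end of the pulse. The four edges of the two chains thus contribute less than $0.098\,\Gamma$ to $I=\sum_j\int\langle D'\rangle dt$. Minkowski's inequality on the flat part gives

$$I/\Gamma\le\Big(\sqrt{I_{\rm sq}/\Gamma}+0.0172\sqrt{2\pi}\Big)^2+0.098,$$

where $I_{\rm sq}$ is the square-pulse value.

For set A, $I_{\rm sq}/\Gamma=3.155$ and $I/\Gamma<3.41$. Equation (11) then has contributions $4.77\times10^{-5}$ from $D'$, $1.85\times10^{-5}$ from qubit flips, and $0.83\times10^{-5}$ from its last term. For set D these are $1.52\times10^{-4}$, $0.93\times10^{-4}$ and $0.10\times10^{-4}$.

## Appendix B: The two tones control all error directions

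Set $\nu=1$. Suppose the real-linear functional $\sum_j\mathrm{Re}\langle\lambda_j|\delta\psi_j(T)\rangle$ vanishes for every envelope variation. We must show that each $\lambda_j$ is a real multiple of $\psi_j(T)$, so that it is normal to its sphere.

Evolve $\lambda_j$ backward with $h^{(j)}$. First-order perturbation theory gives

$$\sum_j\big(\langle\lambda_j(t)|Y|\psi_j(t)\rangle-\langle\psi_j(t)|Y|\lambda_j(t)\rangle\big)=0\tag{B1}$$

for all $t$ and each of the four Hermitian control operators $Y$. By complex linearity, it also holds for $Y=|e_1\rangle\langle e_2|$, $|e_2\rangle\langle e_1|$, $|e_2\rangle\langle e_3|$ and $|e_3\rangle\langle e_2|$.

Label the nine eigenvectors by their eigenvalues $x=-4,\dots,4$, with odd $x$ belonging to $j=0$. In both chains they can be written

$$v_x=\Big(1,\ \frac xp,\ \frac{x^2-2}{ps},\ \dots\Big).$$

With $w_x=\|v_x\|^{-2}>0$, we have $\psi_j=\sum w_xe^{-ixt}v_x$. Write $\lambda_j=\sum\zeta_xw_xe^{-ixt}v_x$. For even $m>0$, the coefficient of $e^{imt}$ in Eq. (B1) gives

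$$\sum_xw_xw_{x'}\,(\zeta_x^*-\zeta_{x'})\,q(x)=0,\qquad x'=x-m,$$

for $q=x'$, $x$, $x(x'^2-2)$ and $x'(x^2-2)$.

These four polynomials span all cubics in $x$. Hence, whenever at most four terms in the sum can be nonzero, each of them vanishes. We apply this in three steps.

1. The cases $m=8$ and $m=6$ have one and three terms. They give $\zeta_4^*=\zeta_2^*=\zeta_{-2}=\zeta_{-4}$ and $\zeta_3^*=\zeta_{-3}$.
2. The case $m=4$ has five terms, but the one with $x=2$ vanishes by step 1. Thus $\zeta_4^*=\zeta_0$, $\zeta_0^*=\zeta_{-4}$, $\zeta_3^*=\zeta_{-1}$ and $\zeta_1^*=\zeta_{-3}$. All $\zeta_x$ with even $x$ are now equal and real.
3. For $m=2$ only the three odd terms remain. They give $\zeta_3^*=\zeta_1$, so all $\zeta_x$ with odd $x$ are also equal and real.

This proves the claim.

## Appendix C: The full circuit

### 1. Condition (N) is generic

Fluxonium eigenvalues are simple and real analytic in $(E_C,E_L,E_J)$. At $E_J=0$, the derivative of the $k$th eigenvalue with respect to $E_J$ is $e^{-\xi/2}L_k(\xi)$, where $\xi=\sqrt{2E_C/E_L}$ and $L_k$ is a Laguerre polynomial. The eigenvalues are therefore linearly independent functions.

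Under Eq. (2), a rational relation takes the form

$$\sum_{k\ge1}a_k\frac{E_k^A}{\omega_{12}^A}+\sum_{k\ge1,\,k\ne2}b_k\frac{E_k^B}{\omega_{12}^B}=0 .$$

Each sum depends only on the two energy ratios of its own fluxonium. If the relation holds on a set of positive measure, it holds identically, so both sums are constant. Then $\sum b_kE_k^B=C(E_2^B-E_1^B)$ identically. Independence forces $C=0$ and $b=0$, and then $a=0$.

There are countably many relations, so their zero sets have total measure zero. The squared matrix elements are also analytic and not identically zero: $n_{12}$ and $n_{23}$ are nonzero at $E_J=0$, and $|n_{03}|=0.48$ for the fluxonium of Ref. [2].

### 2. Resonant states

Write $H=H_0+\nu V(\tau,\vartheta)$, with $\tau=\nu t$ and tone phases $\vartheta=(\omega^A_{03}t,\omega^A_{23}t)$. The operator $V$ may depend polynomially on $\nu$ and may include the mistargeting terms of Sec. IV B.

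For an input $e=|i,0,j\rangle$ of bare energy $E$, define

$$K=H_0-E-i\omega^A_{03}\partial_{\vartheta_1}-i\omega^A_{23}\partial_{\vartheta_2}.$$

It acts on trigonometric polynomials in $\vartheta$ whose coefficients are Schwartz functions.

Suppose $|k,n,l\rangle e^{-im\cdot\vartheta}$ lies in $\ker K$. Condition (N) requires $k\le3$, and either $l=j$ or $(j,l)=(1,2)$. With $n'=n+\delta_{l2}$, the coefficients of $E_1^A$, $E_2^A$ and $E_3^A$ give

$$n'=\delta_{k1}-\delta_{i1},\qquad m_2=-n'-\delta_{k2},\qquad m_1=\delta_{k3}-m_2 .$$

For $i=1$ the only solution is $e$. For $i=0$ the solutions are exactly the chain states of Sec. II B. In both cases $e$ is the only solution with $m=0$.

Let $P$ project onto $\ker K$, and let $K^{-1}$ be the inverse on its complement, extended by zero. Since $H_0$ has discrete spectrum, $K^{-1}$ is bounded on each Fourier component. Both $K^{-1}$ and $V$ preserve the Schwartz space, which is the common domain of all powers of $H_0$. Only finitely many Fourier components occur at each order below, so no small-denominator estimate is needed.

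### 3. Expansion to any order

We use a standard adiabatic recursion [19]. Let $W_0$ be the inclusion of $\ker K$, let primes denote $\partial_\tau$, and set

$$h_k=PVW_k,\qquad W_{k+1}=-K^{-1}\Big(VW_k-iW_k'-\sum_{l=1}^kW_lh_{k-l}\Big).$$

Then $W=\sum_{k\le N+1}\nu^kW_k$ and $h=\sum_{k\le N}\nu^kh_k$ satisfy

$$KW+\nu(VW-iW'-Wh)=O(\nu^{N+2}).$$

Let $z(\tau)$ solve $iz'=hz$ with $z(0)=e$. The vector $e^{-iEt}Wz$ obeys the full Schrödinger equation with residual $O(\nu^{N+2})$. By unitarity, it stays within $O(\nu^{N+1})$ of an exact solution up to $t_g=\pi/\nu$.

Near both ends of the pulse, $V$ is independent of $\tau$ and $\vartheta$, and the recursion preserves $m$. There $he$ is proportional to $e$, and $We$ is an eigenvector of the idle Hamiltonian up to $O(\nu^{N+2})$. The energy $E$ is a simple isolated eigenvalue of $H_0$, and $V$ is relatively bounded. After normalization, $We$ is therefore the dressed qubit state to that accuracy, with the same phase at both ends.

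### 4. Calibration

At $\nu=0$, the matrix $h=PVP$ is the chain Hamiltonian. Start from the smooth exact pulse of Sec. III B and add the 16 variations with coefficients $\alpha$. We impose two requirements:

- The seven noncomputational amplitudes of $z(\pi)$ in the two chains vanish.
- The four return amplitudes have conditional phase $\pi$.

These are 15 real equations, smooth in $(\alpha,\nu)$. They hold at $(0,0)$, where their derivative in $\alpha$ is surjective. The implicit function theorem gives a solution $\alpha(\nu)=O(\nu)$.

For this pulse $\delta_e=O(\nu^{N+1})$, and so $1-F=O(\nu^{2N+2})$. Since $N$ is arbitrary, Eq. (10) follows.

If the loss rates are proportional to $\nu$, include $-iD/2\nu$ in $V$. The no-jump evolution is a contraction, so the $N=0$ residual estimate shows that it converges to its counterpart on the chains. Equation (11) therefore holds up to terms that vanish with $\nu$. Taking the smooth pulse close enough to the square pulse recovers Eq. (13) to any desired accuracy.

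## Appendix D: Exact solutions with a dispersive shift and direct coupling

Set $\nu=1$. Give the states $e_k$ detunings $d_k$, and add $\chi$ and $J$ as in Sec. IV A. Let $P_n$ be the characteristic polynomial of the leading $n\times n$ block, and define

$$\rho=J/g_A,\qquad \ell(x)=x-d_5+\rho^2(x-d_4)+2\rho g_B .$$

Expanding the determinants gives

$$
Q_0=(x-d_4-\chi)P_3-g_A^2P_2,\qquad
Q_1=\big[(x-d_4)(x-d_5)-g_B^2\big]P_3-g_A^2\,\ell P_2 .
$$

Eliminating $P_2$,

$$Q_1=\ell Q_0-rP_3,\qquad r(x)=\big[\rho(x-d_4)+g_B\big]^2-\chi\,\ell(x).\tag{D1}$$

Prescribe $Q_0$ and $Q_1$ by Eq. (6). Choose two small parameters $b_1$ and $b_2>0$, and set $r=b_0(1+b_1x+b_2x^2)$. Then $\rho^2=b_0b_2$ and $\ell$ has slope $1+b_0b_2$.

Equation (D1) becomes five linear equations for $b_0$, $\ell(0)$ and the three lower coefficients of $b_0P_3$. Successive polynomial division, starting from $Q_0$ and $P_3$, gives every entry of $h^{(0)}$. Matching the coefficients of $r$ and $\ell$ then gives $\chi$, $g_B$ and $d_5$ through one quadratic equation.

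For $(b_1,b_2)=(10^{-1},10^{-3})$, the linear system has the solution

$$b_0=10.4325,\qquad \ell(0)=1.0384,\qquad P_3=x^3-0.4610x^2-5.3526x+0.8958 .$$

All squared couplings are positive, and the quadratic has real roots. The resulting exact solution, rounded, is

$$
\begin{gathered}
(d_1,\dots,d_5)=(0.200,\ 0.155,\ 0.107,\ -0.069,\ -0.392),\\
p^2=1.967,\quad s^2=3.454,\quad g_A^2=4.435,\quad g_B=3.159,\quad \chi=-0.392,\quad J=0.215 .
\end{gathered}
$$

Setting $g_B/2\pi=300$ MHz gives the values in Sec. IV A.
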